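\documentclass[11pt]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage,times}

\newtheorem{observation}[theorem]{Observation}

\newcommand{\alg}{\mbox{\textsc{Alg}}}
\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\sol}{\mbox{\textsc{Sol}}}
\newcommand{\pr}{\mbox{\textsc{gebp}}}
\newcommand{\pra}{\mbox{\textsc{ebp}}}
\newcommand{\prb}{\mbox{\textsc{ebp-ubs}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A simple efficient approximation scheme for the generalized
extensible bin packing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Levin's theorem that the
generalized extensible bin packing problem has an efficient polynomial time
approximation scheme (EPTAS). The original scheme splits the machines by the
shifting technique, solves a family of $n$-fold integer programs, and joins
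their solutions along a shortest path. Our scheme has two elementary steps.
It glues jobs together until the whole instance has at most $2/\eps^2$
distinct sizes, and it then runs one dynamic program with rounded job counts
on a balanced binary tree of machines. No linear or integer programming is
used. The scheme is also faster: with $n$ jobs and $m$ machines, it runs in
time $(1/\eps)^{O(1/\eps^2)}\cdot(n+m)^{1+\gamma}$ for every constant
$\gamma>0$.
\end{abstract}

\section{Introduction}
An instance of the {\em generalized extensible bin packing problem} (\pr)
has $n$ jobs, with sizes $p_1,\ldots,p_n\geq 0$, and $m$ machines. Machine
$i$ has a standard capacity $c_i>0$, a price $\sigma_i>0$ for each unit of
overtime, and a fixed cost $f_i=c_i\cdot\sigma_i$ that is paid even if the
machine stays empty. A solution assigns every job to one machine, and the
{\em load} of a machine is the sum of the sizes of its jobs. With load $L$,
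machine $i$ costs
\begin{equation}\label{costdef}
cost_i(L)=f_i+\sigma_i\cdot\max\{0,L-c_i\}=\sigma_i\cdot\max\{c_i,L\}.
\end{equation}
The objective is to minimize the sum of the costs of the $m$ machines.

Setting $\sigma_i=1$ for all $i$ gives extensible bin packing with unequal
bin sizes (\prb). Setting also $c_i=1$ gives the extensible bin packing
problem (\pra), which is already strongly NP-hard.

A polynomial time approximation scheme (PTAS) provides, for each fixed
$\eps>0$, a polynomial time algorithm whose output costs at most $1+\eps$
times the optimum. It is an {\em efficient} PTAS (EPTAS) if its running time
is bounded by a computable function of $1/\eps$ times a polynomial in the
input length whose degree does not depend on $\eps$. Strong NP-hardness
rules out a polynomial dependence on $1/\eps$ for \pr, unless P$=$NP.

The first algorithms for \pra\ are due to Dell'Olmo et al.~\cite{DKST98} and
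to Speranza and Tuza~\cite{ST99}, and an EPTAS for it follows from the work
of Alon et al.~\cite{AAWY98}. For \prb, Dell'Olmo and Speranza~\cite{DS99}
analyzed greedy rules, and Epstein and Tassa~\cite{ET06} obtained a PTAS.
Levin~\cite{Levin} introduced \pr\ and proved that it has an EPTAS. That
scheme has approximation ratio $(1+\eps)^6(1+3\eps)$ and running time
$(1/\eps)^{O(1/\eps^{10})}\cdot n^2m^3\log^3 m$. It uses the shifting
technique to split the machines into classes of comparable capacities, and it
solves polynomially many sub-instances by the $n$-fold programming algorithm
of~\cite{E+19}. A shortest path computation then determines how much work is
passed from class to class, with small jobs treated as sand. The same paper
gives an asymptotic scheme for a variant in which the numbers of machines are
chosen by the algorithm. That is a separate result, and we do not consider it.

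We give a new proof of the EPTAS for \pr. Our algorithm has approximation
ratio $(1+\eps)(1+3\eps)$ and running time
$(1/\eps)^{O(1/\eps^2)}\cdot(n+m)^{1+\gamma}$ for every constant $\gamma>0$,
so it implies both bounds of~\cite{Levin}. It rests on the fact that an
$\eps$ fraction of the total job size can be ignored, and placed at the end
on the machine with the cheapest overtime. We use this freedom twice. First,
it lets us reduce the number of distinct job sizes in the {\em entire}
instance to $d\leq 2/\eps^2$, however widely the sizes are spread. Second, it
lets us count the jobs of each size only up to a factor of $1-\eps$, so a
dynamic program needs just $(\log(n+m)/\eps)^{O(d)}$ states per table. This
is few enough for an EPTAS. The machines are never sorted, rounded or
classified, there is no sand, and the proof relies on no external theorem.

The ingredients have earlier sources. The use of the machine with the
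cheapest overtime for leftover jobs is taken from~\cite{Levin}, as is
Observation~\ref{obs}. Packing each group of items into the space of the
preceding group is the linear grouping of Fernandez de la Vega and
Lueker~\cite{FL81}, and groups defined by total size go back to Karmarkar and
Karp~\cite{KK82}. Lemma~\ref{cut} is a standard property of divisible sizes,
see Coffman, Garey and Johnson~\cite{CGJ87}. Gluing of items was used for bin
packing by Rothvoss~\cite{Rot13}. Rounded sizes that are closed under
doubling, so that items can be merged exactly, appear in~\cite{BDJR22} and in
the recent preprints~\cite{Jan26,LCS26}. Dynamic programming with
geometrically rounded counters on a balanced tree is the deterministic case
of the approximate addition trees of Lampis~\cite{Lam14}, who used it for
graph problems. Our contribution is the reduction to a constant number of
sizes in Lemma~\ref{fewsizes}, and the observation that after this reduction
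such a dynamic program is enough for \pr.

\paragraph{Paper outline.} Section~\ref{presec} rounds the job sizes and
deals with leftover jobs. Section~\ref{groupsec} reduces the number of sizes
and derives the EPTAS from a statement about instances with few sizes.
Section~\ref{dpsec} proves that statement.

\section{Preprocessing steps and the cost of leftover jobs\label{presec}}
Let $1/\eps\geq 3$ be an integer. Jobs of size zero can be placed anywhere,
so we assume that $n\geq 1$ and that all sizes are positive. We write $I$ for
the input, $cost(\sol,\hat I)$ for the cost of a solution \sol\ in an
instance $\hat I$, and $\opt(\hat I)$ for the optimal cost of $\hat I$. All
our instances have the machines of $I$. Logarithms are to base $2$. Running
times count arithmetic operations, including rounding to an integer or to a
power of $2$. Every number we compute has length polynomial in the input
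length and $1/\eps$, so counting bit operations adds only a polynomial factor.

The next observation is immediate from \eqref{costdef}.

\begin{observation}\label{obs}
Each function $cost_i$ is non-decreasing and satisfies
$cost_i((1+\eps)L)\leq(1+\eps)\cdot cost_i(L)$ for all $L\geq 0$.
\end{observation}

For an integer $r$ with $1/\eps\leq r<2/\eps$, we call the set
$\{r\cdot 2^k: k\in\mathbb{Z}\}$ a {\em chain}. There are $1/\eps$ chains,
and they are pairwise disjoint. Of any two members of one chain, the larger
is an integer multiple of the smaller.

For each job $j$, let $k$ be the integer with
$2^k/\eps\leq p_j<2^{k+1}/\eps$, and let $p'_j=2^k\lceil p_j/2^k\rceil$. Then
$p'_j=r\cdot 2^k$ for an integer $r\in[1/\eps,2/\eps]$. Hence $p'_j$ belongs
to a chain (to that of $1/\eps$ if $r=2/\eps$). Let $I'$ be the instance with
the sizes $p'_j$, and let $P=\sum_j p'_j$.

\begin{lemma}\label{round}
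Every solution \sol\ satisfies
$cost(\sol,I)\leq cost(\sol,I')\leq(1+\eps)\cdot cost(\sol,I)$.
\end{lemma}
\begin{proof}
We have $p_j\leq p'_j\leq p_j+2^k\leq(1+\eps)p_j$ for each job $j$. Sum over
the jobs of each machine and apply Observation~\ref{obs}.
\qed\end{proof}

A {\em partial solution} may leave jobs unassigned. Its cost is the sum of
$cost_i(L_i)$ over all machines, where $L_i$ is the total size of the jobs
that it assigns to $i$.

\begin{lemma}\label{leftover}
A partial solution for $I'$ whose unassigned jobs have total size at most
$\alpha P$ can be completed to a solution at an extra cost of at most
$\alpha\cdot\opt(I')$.
\end{lemma}
\begin{proof}
Put all unassigned jobs on a machine $h$ with $\sigma_h=\min_i\sigma_i$. By
\eqref{costdef}, this adds at most $\sigma_h\cdot\alpha P$ to the cost. If
$L_1,\ldots,L_m$ are the loads in an optimal solution for $I'$, then
$\opt(I')\geq\sum_i\sigma_iL_i\geq\sigma_h P$.
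\qed\end{proof}

\section{Using grouping within chains to obtain an instance with few job
sizes\label{groupsec}}
Numbers from a single chain can be packed without waste.

\begin{lemma}\label{cut}
Let $u\geq x_1\geq\cdots\geq x_\ell$ be members of one chain. Then the list
$x_1,\ldots,x_\ell$ can be cut into consecutive parts, each of sum exactly
$u$, except that the last part may have a smaller sum.
\end{lemma}
\begin{proof}
Scan the list, add each number to the current part, and start a new part
whenever the sum reaches $u$. Just before $x_j$ is added, the room left in
the current part is positive, and it equals $u$ minus some of the numbers
$x_1,\ldots,x_{j-1}$. All of these numbers, and $u$, are integer multiples of
$x_j$. The room is therefore at least $x_j$, so no part ever exceeds $u$.
\qed\end{proof}

We now build an instance $I''$ from $I'$, treating the jobs of each chain
separately. Let $\Delta$ be the unique member of the chain in the interval
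$(\eps^2P/2,\,\eps^2P]$. Jobs of the chain with size above $\Delta$ are called
{\em large}. We sort the other jobs of the chain, if there are any, by
non-increasing size, and use Lemma~\ref{cut} with $u=\Delta$ to cut them into
{\em groups} $G_1,\ldots,G_g$. Every group other than $G_g$ has total size
exactly $\Delta$. We {\em set aside} the jobs of $G_1\cup G_g$.

For $1<t<g$, let $u_t$ be the largest size in $G_t$. We apply
Lemma~\ref{cut} again, to $G_t$ with $u=u_t$, and call the parts
{\em bundles}. Since $\Delta$ is an integer multiple of $u_t$, there are
$\Delta/u_t$ bundles, each of total size exactly $u_t$.

The jobs of $I''$ are the large jobs and the bundles of all chains, where
each bundle is regarded as one job.

\begin{lemma}\label{fewsizes}
The construction has the following properties.
\begin{enumerate}
\item The jobs that were set aside have total size at most $2\eps P$.
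\item $I''$ has at most $n$ jobs, of total size at most $P$, and it has at
most $2/\eps^2$ distinct job sizes.
\item $\opt(I'')\leq\opt(I')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of the $1/\eps$ chains sets aside a total size of at most
$2\Delta\leq 2\eps^2P$. This proves the first claim.

The jobs of $I''$ correspond to disjoint nonempty sets of jobs of $I'$, which
bounds their number and their total size. Each large job, and each group
$G_t$ with $1<t<g$, contributes one size to $I''$. These jobs and groups are
disjoint, and each has total size more than $\eps^2P/2$, so there are at most
$2/\eps^2$ of them. This proves the second claim.

For the third claim, take an optimal solution for $I'$ and keep the large
jobs where they are. For each chain and each $1<t<g$, we put the bundles of
$G_t$ in the places of the jobs of $G_{t-1}$, as follows. A job of $G_{t-1}$
has a size $p\geq u_t$ from the same chain as $u_t$, so $p/u_t$ is an integer.
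We replace this job by $p/u_t$ bundles of $G_t$. The total size of $G_{t-1}$
is $\Delta$, so this places all $\Delta/u_t$ bundles of $G_t$. Finally, we
delete the jobs of $I'$ that are not large and were not replaced. The result
is a solution for $I''$. No load has increased, and hence neither has the
cost.
\qed\end{proof}

It remains to handle instances with few sizes, and by Lemma~\ref{leftover} we
need to assign only most of their jobs. The following theorem is proved in
Section~\ref{dpsec}.

\begin{theorem}\label{dpthm}
There is an algorithm \alg\ with the following guarantee. Given an instance
$\hat I$ with at most $n$ jobs and $d\geq 1$ distinct job sizes, it returns a
partial solution of cost at most $\opt(\hat I)$ that leaves at most an $\eps$
fraction of the jobs of each size unassigned. Its running time is
$O(n\log n)+m\cdot(\log(n+m)/\eps)^{O(d)}$.
\end{theorem}

We first deduce the main result from it.

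\begin{theorem}\label{mainthm}
There is an EPTAS for \pr. More precisely, for every constant $\gamma>0$, a
solution of cost at most $(1+\eps)(1+3\eps)\cdot\opt(I)$ can be computed in
time $(1/\eps)^{O(1/\eps^2)}\cdot(n+m)^{1+\gamma}$.
\end{theorem}
\begin{proof}
Construct $I'$ and $I''$. The instance $I''$ is not empty, as $2\eps P<P$.
Run \alg\ on $I''$, and replace every assigned bundle by the jobs it
contains. This does not change any load, so we obtain a partial solution for
$I'$ of cost at most $\opt(I'')\leq\opt(I')$. Its unassigned jobs are those
that were set aside, of total size at most $2\eps P$, and those left by \alg,
of total size at most $\eps P$. Lemma~\ref{leftover} completes it to a
solution \sol, and by Lemma~\ref{round},
\[
cost(\sol,I)\leq cost(\sol,I')\leq(1+3\eps)\cdot\opt(I')
\leq(1+3\eps)(1+\eps)\cdot\opt(I).
\]
This ratio is at most $1+5\eps$.

Apart from \alg, the algorithm takes $O(n\log n+m)$ time. Let $N=n+m$. As
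$d\leq 2/\eps^2$, the total time is $O(n\log n)+m\cdot(\log N/\eps)^k$ for an
integer $k=O(1/\eps^2)$. For $x=\gamma\ln N$ we have $\log N\leq 2x/\gamma$
and $x^k\leq k!\cdot e^x\leq k^kN^\gamma$. Therefore
\[
\left(\frac{\log N}{\eps}\right)^k
\leq\left(\frac{2k}{\gamma\eps}\right)^k N^\gamma
=(1/\eps)^{O(1/\eps^2)}\cdot N^\gamma ,
\]
and the time bound follows.
\qed\end{proof}

\section{Approximating instances with few job sizes via dynamic
programming\label{dpsec}}
This section proves Theorem~\ref{dpthm}. Let $s_1,\ldots,s_d$ be the job
sizes in $\hat I$, let $\nu_t$ be the number of jobs of size $s_t$, and let
$\nu=(\nu_1,\ldots,\nu_d)$. Inequalities between vectors are meant in every
coordinate.

\paragraph{The tree.} We arrange the machines in a balanced binary tree. Each
node is a set of machines, and the root $R$ is the set of all of them. A node
with more than one machine is split into two children whose cardinalities
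differ by at most one. The tree has $2m-1$ nodes and height
$H=\lceil\log m\rceil$, where leaves have height $0$.

\paragraph{The rounded counts.} Let $\delta=\eps/(H+1)$, and let
\[
D=\{0\}\cup\left\{\lceil(1+\delta)^k\rceil :
k=0,1,2,\ldots \mbox{ and } (1+\delta)^k\leq n\right\}.
\]
Then $|D|\leq 2+\log_{1+\delta}n=O(\log^2(n+m)/\eps)$. For an integer
$x\in[0,n]$, let $\langle x\rangle$ be the largest element of $D$ that is at
most $x$. We have
\begin{equation}\label{roundcount}
(1-\delta)\,x\leq\langle x\rangle\leq x .
\end{equation}
This is clear for $x=0$. Otherwise, choose $k$ with
$(1+\delta)^k\leq x<(1+\delta)^{k+1}$. As $x$ is an integer,
$\lceil(1+\delta)^k\rceil\leq x$, and so
$\langle x\rangle\geq(1+\delta)^k>x/(1+\delta)\geq(1-\delta)x$. We apply
$\langle\cdot\rangle$ to vectors coordinate by coordinate.

\paragraph{The algorithm.} For every node $M$ and every $a\in D^d$, we
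compute a value $T_M(a)$. It is the cost of one way to reserve, on the
machines of $M$, room for at least $a_t$ jobs of size $s_t$ for every $t$.
For a leaf $\{i\}$, and for a node $M$ with children $M'$ and $M''$, we set
\begin{align}
T_{\{i\}}(a)&=cost_i(a_1s_1+\cdots+a_ds_d),\label{leaf}\\
T_M(a)&=\min\left\{T_{M'}(a')+T_{M''}(a'') :
a',a''\in D^d,\ a'+a''\geq a\right\}.\label{rec}
\end{align}
The minimum is over a nonempty set, since $a'=a$, $a''=0$ is allowed. Among
the vectors $a\in D^d$ with $a\geq(1-\eps)\nu$, algorithm \alg\ picks a vector
$a^*$ that minimizes $T_R(a)$. We show below that such vectors exist.

Following the minimizers in \eqref{rec} from the root down to the leaves
gives a vector $a^i\in D^d$ for each machine $i$, such that
$\sum_i a^i\geq a^*$ and $\sum_i T_{\{i\}}(a^i)=T_R(a^*)$. The algorithm goes
through the machines, and for every $t$ it gives machine $i$ either $a^i_t$
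jobs of size $s_t$, or all remaining jobs of this size if fewer are left. The
number of assigned jobs of size $s_t$ is
$\min\{\nu_t,\sum_i a^i_t\}\geq(1-\eps)\nu_t$. Since the cost functions are
non-decreasing, this partial solution costs at most $T_R(a^*)$.

To bound $T_R(a^*)$, fix an optimal solution for $\hat I$. For a node $M$,
let $z_M$ be the total cost of the machines of $M$ in this solution, and let
$\nu^M$ be the vector that counts the jobs of each size on these machines.

\begin{lemma}\label{dplem}
For every node $M$, of height $\ell$, there is a vector $b\in D^d$ with
$(1-\delta)^{\ell+1}\,\nu^M\leq b\leq\nu^M$ and $T_M(b)\leq z_M$.
\end{lemma}
\begin{proof}
We use induction on $\ell$. For a leaf, $b=\langle\nu^M\rangle$ works by
\eqref{roundcount}, \eqref{leaf} and the monotonicity of the cost. Now let
$M$ have children $M'$ and $M''$, and let $b'$ and $b''$ be their vectors.
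The children have height at most $\ell-1$, and $\nu^M=\nu^{M'}+\nu^{M''}$, so
$(1-\delta)^{\ell}\,\nu^M\leq b'+b''\leq\nu^M$. In particular, the entries of
$b'+b''$ are integers in $[0,n]$. Let $b=\langle b'+b''\rangle$. The bounds
on $b$ follow from \eqref{roundcount}. Since $b'+b''\geq b$, the recurrence
\eqref{rec} gives
$T_M(b)\leq T_{M'}(b')+T_{M''}(b'')\leq z_{M'}+z_{M''}=z_M$.
\qed\end{proof}

At the root, the lemma gives a vector $b\in D^d$ with
$b\geq(1-\delta)^{H+1}\nu\geq(1-\eps)\nu$ and $T_R(b)\leq\opt(\hat I)$. Thus
$a^*$ exists, and $T_R(a^*)\leq\opt(\hat I)$.

Counting the jobs of each size takes $O(n\log n)$ time. Each of the $2m-1$
tables is filled in $O(d\cdot|D|^{3d})$ time by trying all triples
$(a,a',a'')$, and the assignment is recovered in $O(n+md)$ time. The total is
$O(n\log n)+m\cdot(\log(n+m)/\eps)^{O(d)}$. This proves Theorem~\ref{dpthm},
and with it Theorem~\ref{mainthm}.

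\begin{thebibliography}{99}

\bibitem{AAWY98}
N.~Alon, Y.~Azar, G.~J. Woeginger, and T.~Yadid.
Approximation schemes for scheduling on parallel machines.
{\em Journal of Scheduling}, 1(1):55--66, 1998.

\bibitem{BDJR22}
S.~Berndt, M.~A. Deppert, K.~Jansen, and L.~Rohwedder.
Load balancing: The long road from theory to practice.
In {\em Proc. ALENEX}, 2022.

\bibitem{CGJ87}
E.~G. Coffman, Jr., M.~R. Garey, and D.~S. Johnson.
Bin packing with divisible item sizes.
{\em Journal of Complexity}, 3(4):406--428, 1987.

\bibitem{DKST98}
P.~Dell'Olmo, H.~Kellerer, M.~G. Speranza, and Z.~Tuza.
A 13/12 approximation algorithm for bin packing with extendable bins.
{\em Information Processing Letters}, 65(5):229--233, 1998.

\bibitem{DS99}
P.~Dell'Olmo and M.~G. Speranza.
Approximation algorithms for partitioning small items in unequal bins to
minimize the total size.
{\em Discrete Applied Mathematics}, 94:181--191, 1999.

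\bibitem{E+19}
F.~Eisenbrand, C.~Hunkenschr\"oder, K.-M. Klein, M.~Kouteck\'y, A.~Levin, and
S.~Onn.
An algorithmic theory of integer programming.
arXiv:1904.01361, 2019.

\bibitem{ET06}
L.~Epstein and T.~Tassa.
Vector assignment schemes for asymmetric settings.
{\em Acta Informatica}, 42:501--514, 2006.

\bibitem{FL81}
W.~Fernandez de la Vega and G.~S. Lueker.
Bin packing can be solved within $1+\eps$ in linear time.
{\em Combinatorica}, 1(4):349--355, 1981.

\bibitem{Jan26}
K.~Jansen.
An EPTAS for makespan minimization on uniform machines.
arXiv:2612.07761, 2026.

\bibitem{KK82}
N.~Karmarkar and R.~M. Karp.
An efficient approximation scheme for the one-dimensional bin-packing
problem.
In {\em Proc. FOCS}, pages 312--320, 1982.

\bibitem{Lam14}
M.~Lampis.
Parameterized approximation schemes using graph widths.
In {\em Proc. ICALP}, 2014. arXiv:1311.2466.

\bibitem{Levin}
A.~Levin.
Approximation schemes for the generalized extensible bin packing problem.
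arXiv:1905.09750, 2019.

\bibitem{LCS26}
{\em Linear configuration support for additive-one bin packing}.
Preprint, arXiv:2612.07749, 2026.

\bibitem{Rot13}
T.~Rothvoss.
Approximating bin packing within
$O(\log \mathrm{OPT}\cdot\log\log \mathrm{OPT})$ bins.
In {\em Proc. FOCS}, 2013. arXiv:1301.4010.

\bibitem{ST99}
M.~G. Speranza and Z.~Tuza.
On-line approximation algorithms for scheduling tasks on identical machines
with extendable working time.
{\em Annals of Operations Research}, 86:491--506, 1999.

\end{thebibliography}

\end{document}
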